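\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square functions and amenable groups]{Square function estimates
for representations of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Merdy proved that a $\gamma$-bounded representation of an amenable
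group $G$ on a Banach space $X$ extends to $C^*(G)$. We replace
$\gamma$-boundedness by conditions which are necessary and sufficient on
every Banach space, and thereby answer a question of his. If $X$ has
finite cotype, a bounded representation $\pi$ extends exactly when the
Gaussian average of any $n$ points of the orbit of a unit vector is of
order $\sqrt n$. On commutative and noncommutative $L^p$-spaces,
$1\leq p<\infty$, $p\neq 2$, we obtain the full conclusion of Le Merdy's
theorem under an optimal growth condition: it suffices that the $R$-bound
of $\pi(G)$ computed with $n$ vectors be $o(n^{|1/p-1/2|})$.
\end{abstract}

\maketitle

\section{Introduction.}

By the theorem of Day and Dixmier, a bounded Hilbert space representation
of an amenable group is similar to a unitary one, and so extends to the
group $C^*$-algebra. On other Banach spaces this fails, as the shift on
$\ell^p(\Zdb)$ shows for $p\neq2$. In this paper we determine which
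representations do extend.

Let $G$ be a locally compact group and let $X\neq\{0\}$ be a complex
Banach space. All representations $\pi\colon G\to B(X)$ are unital and
strongly continuous, and satisfy $\norm{\pi}=\sup_t\norm{\pi(t)}<\infty$.
For $k\in L^1(G)$ put $\sigma_\pi(k)=\int_G k(t)\pi(t)\,dt$, and let
$\lambda(k)$ be left convolution by $k$ on $L^2(G)$. We say that $\pi$
\emph{extends} if there is a bounded homomorphism
$w\colon C^*_\lambda(G)\to B(X)$ with $w(\lambda(k))=\sigma_\pi(k)$ for
all $k$. When $G$ is amenable, $C^*_\lambda(G)=C^*(G)$.

Let $(g_k)$ be independent standard complex Gaussian variables and let
$(\eps_k)$ be independent random signs. For $x=(x_1,\ldots,x_n)\in X^n$
put
$$
\norm{x}_\gamma=\Bigl(\E\Bignorm{\sum_k g_kx_k}^2\Bigr)^{1/2},\qquad
\norm{x}_R=\Bigl(\E\Bignorm{\sum_k \eps_kx_k}^2\Bigr)^{1/2}.
$$
These norms are equivalent, uniformly in $n$, if $X$ has finite cotype.
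One calls $\pi$ \emph{$\gamma$-bounded} if
$\norm{(\pi(t_k)x_k)_k}_\gamma\leq C\norm{x}_\gamma$ for all finite
families, and $\gamma(\pi)$ is the least such $C$. We write $R_n(\pi)$
for the best constant in the same inequality for $\norm{\ }_R$ and
families of length $n$. Thus $\pi$ is $R$-bounded when
$\sup_nR_n(\pi)<\infty$.

Le Merdy \cite[Thm. 4.4]{LM1} showed that a $\gamma$-bounded
representation of an amenable group extends, and that $w$ is
\emph{matricially $\gamma$-bounded} with constant $\gamma(\pi)^2$. This
means that
$$
\norm{[w(a_{ij})]x}_\gamma\leq\gamma(\pi)^2\norm{[a_{ij}]}\norm{x}_\gamma
$$
for all matrices over $C^*_\lambda(G)$. By a theorem of Ricard
\cite[Thm. 5.1]{LM1}, $\gamma$-boundedness is also necessary for
extension if $X$ has property $(\alpha)$. It is not necessary on the
Schatten classes $S^p$, $p\neq2$, and \cite{LM1} closes by asking, for
$G=\Zdb$, for a characterization without property $(\alpha)$. A second
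proof of the extension theorem, with a version for non amenable groups,
appears in \cite{LM2}; it keeps the assumption of $\gamma$-boundedness.
Kalton, Lorist and Weis \cite[Chap. 1]{KLW} describe the sets of
operators which come from a bounded representation of an operator
algebra. Their criterion is the existence of a suitable Euclidean
structure on $X$, which depends on the set.

Our first main result, Theorem \ref{Main}, answers Le Merdy's question
for all amenable groups and all Banach spaces. If $X$ has finite cotype,
then $\pi$ extends if and only if there are $a,b>0$ such that
\begin{equation}\label{SF}
a\sqrt n\,\norm{x}\leq
\bignorm{(\pi(t_1)x,\ldots,\pi(t_n)x)}_\gamma\leq b\sqrt n\,\norm{x}
\end{equation}
for all $n\geq1$, $t_1,\ldots,t_n\in G$ and $x\in X$. The same statement
holds on an arbitrary $X$ once $\norm{\ }_\gamma$ is replaced by
$$
\norm{(x_k)_k}_\tau=\sup\bigl\{\norm{(vx_k)_k}_\gamma\,:\,
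v\colon X\to S^1,\ \norm{v}\leq1\bigr\}.
$$
We also show that extension depends only on the Banach space structure of
the algebra $\A_\pi=\overline{\sigma_\pi(L^1(G))}\subset B(X)$.

Our second main result, Theorem \ref{Gap}, concerns $X=L^p(M)$, where $M$
is any von Neumann algebra, $1\leq p<\infty$ and $p\neq2$. By type and
cotype, every representation on this space satisfies
$R_n(\pi)=O(n^{|1/p-1/2|})$. We prove that for amenable $G$, the condition
$$
\liminf_{n\to\infty}\,n^{-|1/p-1/2|}R_n(\pi)=0
$$
already implies that $\pi$ is $\gamma$-bounded and has a matricially
$\gamma$-bounded extension. There is a similar gap for extension alone
(Theorem \ref{Dich}). For instance, if $p>2$, then either $\pi$ extends or
its orbits contain the bases of the spaces $\ell^p_n$, almost
isometrically after normalization, as those of the shift do.

The estimate (\ref{SF}) occurs in \cite[Lem. 4.1]{LM1} as a consequence
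of $\gamma$-boundedness, and its sufficiency is implicit in Le Merdy's
transference argument. Section 2 recasts that argument for other square
functions. What we add is the necessity statements, the criteria for
general $X$, and the gap theorems. The main tool is developed in
Section 3: independent copies of an operator valued random variable with
a small square function are almost disjoint. Sections 4 and 5 contain the
main theorems. Section 6 treats single operators and shows that several
hypotheses cannot be removed.

We refer to \cite{HNVW} for type, cotype, $K$-convexity and Kahane's
inequalities, to \cite{Pat} for amenability and to \cite{BO} for nuclear
$C^*$-algebras. We write $L^p(M)$ for Haagerup's space, so that
$L^1(M)=M_*$. For $p<\infty$ it has type $\min(p,2)$ and cotype
$\max(p,2)$, see \cite{TJ,PX}. In particular the dual of a $C^*$-algebra
has cotype 2. Random variables are Bochner measurable, and the signs
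$\eps_k$ are independent of all other variables.

\section{Preliminaries on square functions and transference.}

Following \cite{KLW}, a \emph{Euclidean structure} on $X$ is a family of
norms $\norm{\ }_N$ on the spaces $X^n$, equal to the given norm for
$n=1$, such that $\norm{cx}_N\leq\norm{c}\norm{x}_N$ for every
rectangular scalar matrix $c$. Isometric matrices then preserve
$\norm{\ }_N$, and $\max_k\norm{x_k}\leq\norm{x}_N\leq\sum_k\norm{x_k}$.
The norms $\norm{\ }_\gamma$, and hence $\norm{\ }_\tau$, are Euclidean
structures. On a subspace of $L^p(M)$ with $2\leq p<\infty$, or of a
$C^*$-algebra ($p=\infty$), a third one is
$$
\norm{x}_{rc}=\max\Bigl\{\Bignorm{\sum_kx_k^*x_k}_{p/2},\,
\Bignorm{\sum_kx_kx_k^*}_{p/2}\Bigr\}^{1/2}.
$$
For a square integrable random variable $\zeta$ in such a space we put
$$
\norm{\zeta}_{rc}=\max\bigl\{\norm{\E\,\zeta^*\zeta}_{p/2},\,
\norm{\E\,\zeta\zeta^*}_{p/2}\bigr\}^{1/2}.
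$$
This is at most $(\E\norm{\zeta}^2)^{1/2}$. Taking $\zeta=\sum g_kx_k$ we
get $\norm{x}_{rc}\leq\norm{x}_\gamma$.

For $\bt=(t_1,\ldots,t_m)\in G^m$ and $x\in X^d$, let
$$
\pi_\bt x=\bigl(m^{-1/2}\pi(t_j)x_k\bigr)_{j,k}\in X^{md}.
$$
A \emph{random entry} of $\bt$ is a variable $s=t_j$, with $j$ uniformly
distributed on $\{1,\ldots,m\}$ and independent of the Gaussian
variables. Operators on $X$ act on $X^d$ coordinatewise. The letter $h$
will run through a contractive approximate identity of $L^1(G)$, so that
$\sigma_\pi(h)\to I_X$ strongly.

\begin{proposition}\label{Transfer}
Let $G$ be amenable, let $\norm{\ }_N$ be a Euclidean structure on $X$ and
let $d\geq1$. Assume that there are $a,b>0$ with
\begin{equation}\label{Two}
a\norm{x}_N\leq\norm{\pi_\bt x}_N\leq b\norm{x}_N
\end{equation}
for all $x\in X^d$ and all finite families $\bt$. Then for any
$[k_{ij}]\in M_d(L^1(G))$,
$$
\bignorm{[\sigma_\pi(k_{ij})]x}_N\leq\frac ba\,
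\bignorm{[\lambda(k_{ij})]}\,\norm{x}_N,\qquad x\in X^d.
$$
\end{proposition}

\begin{proof}
For any probability vector $(\mu_i)$ and any $t_i\in G$ we have
\begin{equation}\label{Weighted}
a\norm{x}_N\leq\bignorm{(\mu_i^{1/2}\pi(t_i)x)_i}_N\leq b\norm{x}_N.
\end{equation}
Indeed, suppose that $\mu_i=m_i/m$ with integers $m_i$, and that $\bt$
lists each $t_i$ exactly $m_i$ times. Then $\pi_\bt x$ is the image of the
above family under an isometric matrix. General weights follow by
continuity.

By density we may assume that $k=[k_{ij}]\colon G\to M_d$ is continuous
and supported in a compact set $\Gamma\ni e$. Let $\delta>0$. By
amenability there is a compact set $V$ of positive Haar measure such that
$W=\Gamma^{-1}V$ satisfies $|W|\leq(1+\delta)^2|V|$. Let $\mu$ and $\nu$
be the normalized restrictions of Haar measure to $V$ and $W$. With
$\Delta$ the modular function, put
$$
L(t,r)=|W|\,\Delta(r)^{-1}k(tr^{-1}),\qquad t\in V,\ r\in W.
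$$
The integral operator $L^2(\nu;\ell^2_d)\to L^2(\mu;\ell^2_d)$ with kernel
$L$ is $f\mapsto (k*f)|_V$. Its norm is therefore at most
$(1+\delta)\norm{\lambda(k)}$. Let $y=[\sigma_\pi(k_{ij})]x$ and
$F(r)=\pi(r^{-1})x$. For $t\in V$,
\begin{equation}\label{Conv}
\pi(t^{-1})y=\int_Gk(s)F(s^{-1}t)\,ds=\int_WL(t,r)F(r)\,d\nu(r).
\end{equation}

Choose finite Borel partitions $(V_i)$ of $V$ and $(W_j)$ of $W$ such that
$L$ oscillates by at most $\delta$ on each $V_i\times W_j$. Pick
$t_i\in V_i$, $r_j\in W_j$, and write $\mu_i=\mu(V_i)$, $\nu_j=\nu(W_j)$.
The block matrix $c=[\mu_i^{1/2}L(t_i,r_j)\nu_j^{1/2}]$ represents a step
kernel within $\delta$ of $L$, so
$\norm{c}\leq(1+\delta)\norm{\lambda(k)}+\delta$. Keep the $V_i$ and $t_i$
fixed and refine $(W_j)$. By (\ref{Conv}), the image under $c$ of
$(\nu_j^{1/2}F(r_j))_j$ converges to $(\mu_i^{1/2}\pi(t_i^{-1})y)_i$.
Using (\ref{Weighted}) twice we obtain
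$$
a\norm{y}_N\leq\bigl((1+\delta)\norm{\lambda(k)}+\delta\bigr)\,b\norm{x}_N.
$$
Let $\delta\to0$.
\end{proof}

\begin{remark}\label{Rem}
If (\ref{Two}) holds for $d=1$, then $\pi$ extends and $\norm{w}\leq b/a$.
If it holds for all $d$ with the same constants, then the diagonal matrices
with entries $\delta_{t_k}*h$ give, in the limit,
\begin{equation}\label{NB}
\norm{(\pi(t_k)x_k)_k}_N\leq\frac ba\,\norm{x}_N.
\end{equation}
A $\gamma$-bounded $\pi$ satisfies (\ref{Two}) for $\norm{\ }_\gamma$ and
all $d$, with $a^{-1}=b=\gamma(\pi)$. So Proposition \ref{Transfer}
includes the estimate of \cite[Thm. 4.4]{LM1}, with the same constant.
\end{remark}

We will also use the dual representation $\check\pi(t)=\pi(t^{-1})^*$. It
acts on the closed subspace $X^\odot\subset X^*$ of functionals with a
norm continuous orbit. For any $x^*\in X^*$, the functionals
$\sigma_\pi(h)^*x^*$ belong to $X^\odot$, have norm at most
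$\norm{\pi}\norm{x^*}$ and tend to $x^*$ in the weak$^*$ topology. In
particular $X^\odot=X^*$ if $X$ is reflexive. Put
$\check k(t)=\Delta(t)^{-1}k(t^{-1})$. Then $\sigma_{\check\pi}(\check k)$
is the restriction of $\sigma_\pi(k)^*$, and $\lambda(\check k)$ is the
transpose of $\lambda(k)$. Hence \emph{$\pi$ extends whenever $\check\pi$
does}.

\section{Almost disjointness of independent random variables.}

The lemmas of this section are quantitative, random analogs of the
disjointification results of Kadec and Pe\l czy\'nski \cite{KP} and of
their noncommutative versions \cite{Pf,RX}. We begin with $C^*$-algebras.

\begin{lemma}\label{Disj}
For each $\eta>0$ there is a constant $K_\eta$ with the following property.
Let $A$ be a $C^*$-algebra and let $(a,\phi)$ be a random variable in
$A\times A^*$, with $\norm{a}\leq1$ and $\E\norm{\phi}<\infty$. Let
$(a_k,\phi_k)$, $1\leq k\leq n$, be independent copies of it. Then there
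are random variables $b_1,\ldots,b_n$ in $A$ such that
\begin{equation}\label{Disj1}
\sup_{|z_k|\leq1}\Bignorm{\sum_kz_kb_k}\leq1+\eta,\qquad
\E|\phi_k(b_k-a_k)|\leq K_\eta\,n\,\norm{a}_{rc}\,\E\norm{\phi}.
\end{equation}
Consequently,
\begin{equation}\label{Disj2}
\E\Bignorm{\sum_{k=1}^n\eps_k\phi_k}\geq\frac{n}{1+\eta}
\Bigl(|\E\,\phi(a)|-K_\eta\,n\,\norm{a}_{rc}\,\E\norm{\phi}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We work in $A^{**}$. Fix $\psi\in C_c^\infty(\Rdb)$ with $0\leq\psi\leq1$,
$\psi=1$ on $[0,1]$ and $\psi=0$ on $[1+\eta,\infty)$. Write
$\psi(s)=\int\widehat\psi(r)e^{irs}\,dr$. Put
$$
P_k=|a_k^*|,\quad Q_k=|a_k|,\quad P=\sum_kP_k,\quad Q=\sum_kQ_k,\quad
b_k=\psi(P)a_k\psi(Q).
$$
Then $b_k\in A$. We have $a_k=P_k^{1/2}u_kQ_k^{1/2}$ with partial
isometries $u_k$. So for $|z_k|\leq1$, the Cauchy--Schwarz inequality gives
$$
\Bignorm{\sum_kz_kb_k}\leq
\norm{\psi(P)P\psi(P)}^{1/2}\norm{\psi(Q)Q\psi(Q)}^{1/2}\leq1+\eta.
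$$

Any $\omega\in A^*$ has the form $(\,\cdot\,\xi\,|\,\xi')$ in the universal
representation, with $\norm{\xi}\norm{\xi'}=\norm{\omega}$. For a bounded
selfadjoint random variable $c$, it follows that
\begin{equation}\label{Small}
\E\norm{\omega(c\,\cdot\,)}\leq\norm{\xi}\,\E\norm{c\xi'}
\leq\norm{\omega}\norm{\E c^2}^{1/2}.
\end{equation}
Since $\psi(P_k)=1$, Duhamel's formula yields
$$
\psi(P)-1=i\sum_{l\neq k}\int_{\Rdb}\widehat\psi(r)
\int_0^re^{isP_k}P_l\,e^{i(r-s)P}\,ds\,dr,
$$
and similarly for $Q$. Insert these formulas in
$$
b_k-a_k=(\psi(P)-1)a_k\psi(Q)+a_k(\psi(Q)-1)
$$
and apply $\phi_k$. Apart from the factor $\widehat\psi(r)$, the integrands
are bounded by $\norm{\omega(P_l\,\cdot\,)}$ and
$\norm{\omega'(Q_l\,\cdot\,)}$, where
$\omega=\phi_k(e^{isP_k}\,\cdot\,)$ and
$\omega'=\phi_k(a_ke^{isQ_k}\,\cdot\,)$. These two functionals have norm at
most $\norm{\phi_k}$ and are independent of $a_l$. Moreover
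$\norm{\E P_l^2}$ and $\norm{\E Q_l^2}$ are at most $\norm{a}_{rc}^2$.
Applying (\ref{Small}) conditionally on $(a_k,\phi_k)$, we get
(\ref{Disj1}) with $K_\eta=2\int|r\widehat\psi(r)|\,dr$.

Finally, $\sum_k\phi_k(b_k)$ is the average over the signs of
$(\sum\eps_k\phi_k)(\sum\eps_kb_k)$. This gives (\ref{Disj2}).
\end{proof}

The next estimate is closely related to Pisier's factorization theorems for
operators on $C^*$-algebras \cite{P4}. We derive it from the lemma.

\begin{proposition}\label{Type}
Let $Y$ have finite cotype. There is a constant $C_Y$ such that for any
$C^*$-algebra $A$, any bounded $u\colon A\to Y$ and any $a_1,\ldots,a_n$ in
the unit ball of $A$,
$$
\norm{(ua_k)_k}_\gamma\leq C_Y\norm{u}\sqrt n.
$$
\end{proposition}

\begin{proof}
Let $Y$ have cotype $q$ with constant $C$, and let $\norm{u}\leq1$. Let $a$
be a finitely valued random variable in the unit ball of $A$. Choose a
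random $y^*$ in the unit ball of $Y^*$ with $y^*(ua)=\norm{ua}$. Apply
Lemma \ref{Disj} to $m$ copies of $(a,u^*y^*)$, with $\eta=1$. Cotype gives
$\sum_k\norm{ub_k}\leq2Cm^{1-1/q}$, hence
$$
\E\norm{ua}\leq2Cm^{-1/q}+K_1m\norm{a}_{rc}.
$$
As $\norm{a}_{rc}\leq1$, optimizing over $m\geq1$ yields
\begin{equation}\label{Power}
\E\norm{ua}\leq C'\norm{a}_{rc}^{1/(q+1)}.
\end{equation}

It suffices to treat selfadjoint $a_k$. Let $S=n^{-1/2}\sum\eps_ka_k$ and
fix an integer $j>q+1$. Expanding the power, we see that
$$
\norm{\E S^{2j}}\leq\E\Bigl(n^{-1/2}\sum_k\eps_k\Bigr)^{2j}\leq(2j)^j.
$$
For $l\geq0$ let $f_l(s)={\rm sgn}(s)\min\{1,(|s|-l)_+\}$. Then
$S=\sum_lf_l(S)$ and $\norm{f_l(S)}\leq1$. For $l\geq1$ we have
$|f_l(s)|\leq(|s|/l)^j$, so $\norm{f_l(S)}_{rc}\leq(2j)^{j/2}l^{-j}$.
By (\ref{Power}),
$$
\E\norm{uS}\leq1+C''\sum_{l\geq1}l^{-j/(q+1)}<\infty.
$$
We conclude by Kahane's inequality and the equivalence of $\norm{\ }_R$ and
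$\norm{\ }_\gamma$ on $Y$.
\end{proof}

For $2<p<\infty$ and $x_1,\ldots,x_n\in L^p(M)$, we measure the lack of
disjointness by
$$
D(x_1,\ldots,x_n)=\sum_{k\neq l}
\bigl(\norm{x_k^*x_l}_{p/2}+\norm{x_kx_l^*}_{p/2}\bigr).
$$

\begin{lemma}\label{DisjP}
Let $2<p<\infty$.
\begin{itemize}
\item[(1)] For $x_k\in L^p(M)$ and scalars $z_k$,
$$
\biggl|\Bignorm{\sum_kz_kx_k}^2-
\Bigl(\sum_k\norm{z_kx_k}^p\Bigr)^{2/p}\biggr|
\leq\max_k|z_k|^2\,D(x_1,\ldots,x_n).
$$
\item[(2)] There is $\kappa\in(0,1]$, depending only on $p$, such that
independent copies $\zeta_k$ of a square integrable random variable $\zeta$
in $L^p(M)$ satisfy
$$
\E\,D(\zeta_1,\ldots,\zeta_n)\leq
2n^2(\E\norm{\zeta})^{2-\kappa}\norm{\zeta}_{rc}^\kappa.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume that all $z_k$ equal 1. Let $c$ be the column with
entries $x_k$. Then $\norm{\sum x_k}^2$ differs from $\norm{c^*c}_{p/2}$ by
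at most $\sum_{k\neq l}\norm{x_k^*x_l}_{p/2}$. Next,
$\norm{c^*c}_{p/2}=\norm{cc^*}_{p/2}$ and $cc^*=[x_kx_l^*]$. The diagonal of
this matrix has norm $(\sum\norm{x_k}^p)^{2/p}$, and the rest has norm at
most $\sum_{k\neq l}\norm{x_kx_l^*}_{p/2}$.

(2) Fix $z\neq0$ in $L^p(M)$ and let $b=|z|/\norm{z}$. For $x\in L^p(M)$
and $0\leq\beta\leq p-1$, put $f_x(\beta)=\norm{xb^\beta}_{p/(1+\beta)}$,
with $f_x(0)=\norm{x}$. By H\"older's inequality $f_x$ is nonincreasing,
and for $0<\beta\leq\alpha:=p/2-1$ we have
$$
f_x(\beta/2)^2=\norm{xb^\beta x^*}_{p/(2+\beta)}\leq f_x(\beta)f_x(0).
$$
Choose $\kappa=2^{-l}$, with $l\geq1$ an integer, such that
$\kappa\alpha\leq1$. Iterating, we get
$$
\norm{xz^*}_{p/2}\leq\norm{z}f_x(1)\leq\norm{z}f_x(\kappa\alpha)
\leq\norm{z}\norm{x}^{1-\kappa}f_x(\alpha)^\kappa.
$$
Now $f_x(\alpha)$ is an $L^2$-norm, and
$\E f_\zeta(\alpha)^2={\rm tr}(b^{p-2}\,\E\zeta^*\zeta)\leq\norm{\zeta}_{rc}^2$.
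Hence
$$
\E\norm{\zeta z^*}_{p/2}\leq
\norm{z}(\E\norm{\zeta})^{1-\kappa}\norm{\zeta}_{rc}^\kappa.
$$
Take for $z$ an independent copy of $\zeta$ and integrate. The terms
$\zeta_k^*\zeta_l$ are handled by passing to adjoints.
\end{proof}

\section{Characterization of the representations which extend to
$C^*_\lambda(G)$.}

Besides Section 3, we use two known results.

\smallskip
(a) \emph{Pisier's factorization theorem} \cite[Thm. 4.1]{P3}. If $E^*$ and
$F$ have cotype 2 and $E$ has the bounded approximation property, then there
is a constant $C$ such that every bounded $u\colon E\to F$ factors through a
Hilbert space as $u=u_2u_1$, with $\norm{u_1}\norm{u_2}\leq C\norm{u}$.

(b) \emph{Herz--Schur multipliers} (\cite{BF,DCH}, see also
\cite[Section 3.1]{LM2}). Let $G$ be amenable and let $\varphi$ be a
continuous function with $\varphi(st)=(\xi(t)\,|\,\xi'(s))$, where
$\xi,\xi'$ are bounded and Hilbert space valued. Then for $k\in L^1(G)$,
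$$
\Bigl|\int_Gk\varphi\Bigr|\leq
\norm{\lambda(k)}\,\sup_t\norm{\xi(t)}\,\sup_s\norm{\xi'(s)}.
$$

Condition (iii) below is modeled on the characterization of Sidon sets by
cotype 2, due to Kwapie\'n and Pe\l czy\'nski \cite{KwP} and to Pisier
\cite{P1}.

\begin{theorem}\label{Main}
Let $\pi$ be a representation of an amenable locally compact group $G$ on an
arbitrary Banach space $X$. The following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ extends to a bounded homomorphism
$w\colon C^*_\lambda(G)\to B(X)$.
\item[(ii)] There are $a,b>0$ such that for all $n\geq1$, $t_k\in G$ and
$x\in X$,
$$
a\sqrt n\,\norm{x}\leq\bignorm{(\pi(t_k)x)_{k=1}^n}_\tau
\leq b\sqrt n\,\norm{x}.
$$
\item[(iii)] $\A_\pi$ has the bounded approximation property and $\A_\pi^*$
has cotype $2$.
\end{itemize}
These conditions follow from the next one, and are equivalent to it if $X$
has finite cotype.
\begin{itemize}
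\item[(iv)] The Gaussian estimate (\ref{SF}) holds for some $a,b>0$.
\end{itemize}
Under (ii) or (iv) we have $\norm{w}\leq b/a$. Under (i), condition (ii)
holds with $a^{-1}=b=C\norm{w}$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
By Remark \ref{Rem}, each of (ii) and (iv) implies (i), with
$\norm{w}\leq b/a$.

Assume (i) and write $A=C^*_\lambda(G)$. Fix a unit vector $x$ and
$t_1,\ldots,t_n\in G$. Let $v\colon X\to Y$ be a contraction into a space of
finite cotype. Apply Proposition \ref{Type} to $u(a)=v(w(a)x)$ and
$a_k=\lambda(\delta_{t_k}*h)$. Passing to the limit in $h$ we get
$$
\norm{(v\pi(t_k)x)_k}_\gamma\leq C_Y\norm{w}\sqrt n.
$$
For $Y=S^1$ this is the upper estimate in (ii). If $X$ has finite cotype,
$v=I_X$ gives the upper estimate in (iv).

For the lower estimates, take a unit functional $x^*$ with
$\langle x,x^*\rangle=1$. Define a contraction $v_0\colon X\to A^*$ by
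$$
(v_0y)(a)=\norm{w}^{-1}\langle w(a)y,x^*\rangle.
$$
Testing on $a=\lambda(h*\delta_{t^{-1}})$ shows that
$\norm{v_0\pi(t)x}\geq\norm{w}^{-1}$ for all $t$. Since $G$ is amenable, $A$
is nuclear. So $I_A$ is a pointwise norm limit of maps $\beta\alpha$, where
$\alpha\colon A\to M_m$ and $\beta\colon M_m\to A$ are contractions. For a
suitable such pair, the contraction $v=\beta^*v_0\colon X\to M_m^*\subset S^1$
satisfies $\norm{v\pi(t_k)x}\geq(2\norm{w})^{-1}$ for $k=1,\ldots,n$. As
$S^1$ has cotype 2,
$$
\norm{(\pi(t_k)x)_k}_\gamma\geq\norm{(\pi(t_k)x)_k}_\tau\geq
\norm{(v\pi(t_k)x)_k}_\gamma\geq c\,\norm{w}^{-1}\sqrt n
$$
for an absolute constant $c>0$. This proves (ii), and also (iv) when $X$ has
finite cotype.

Still assuming (i), let $\widetilde w$ be the injective homomorphism induced
by $w$ on the $C^*$-algebra $A/\ker w$. By Kaplansky's theorem, every algebra
norm on a commutative $C^*$-algebra dominates the $C^*$-norm. Hence
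$$
\norm{a}^2=\norm{a^*a}\leq\norm{\widetilde w(a^*a)}\leq
\norm{w}\norm{a}\norm{\widetilde w(a)},\qquad a\in A/\ker w.
$$
Thus $\widetilde w$ is an isomorphism onto $\A_\pi$. The quotient $A/\ker w$
is nuclear, so it has the metric approximation property, and its dual has
cotype 2. This proves (iii).

Finally assume (iii), and let $x\in X$, $x^*\in X^*$ have norm one. By (a),
the operator $\A_\pi\to\A_\pi^*$ associated with the contractive bilinear
form $(S,T)\mapsto\langle STx,x^*\rangle$ factors through a Hilbert space,
with a constant $C$ independent of $x$ and $x^*$. The operators
$S=\sigma_\pi(h)\pi(s)$ and $T=\pi(t)\sigma_\pi(h)$ belong to $\A_\pi$ and
have norm at most $\norm{\pi}$. So (b) applies to
$\varphi(t)=\langle\sigma_\pi(h)\pi(t)\sigma_\pi(h)x,x^*\rangle$ and gives
$$
|\langle\sigma_\pi(h*k*h)x,x^*\rangle|\leq C\norm{\pi}^2\norm{\lambda(k)}.
$$
Passing to the limit in $h$ yields (i).
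\end{proof}

\begin{remark}\label{Abelian}
If $G$ is abelian, then $A=C_0(\widehat G)$ and we may use $\ell^\infty_m$ in
place of $M_m$. The theorem then holds with $\ell^1$ in place of $S^1$ in the
definition of $\norm{\ }_\tau$.
\end{remark}

\section{Representations on noncommutative $L^p$-spaces.}

In this section $G$ is amenable and $M$ is any von Neumann algebra. Let
$u_n(\pi)$ and $l_n(\pi)$ be the supremum and the infimum of
$\norm{(\pi(t_k)x)_{k=1}^n}_R$ over all $t_k\in G$ and all unit vectors $x$.
On $L^p(M)$, type and cotype place both numbers between $\sqrt n$ and
$n^{1/p}$, up to constants. By Theorem \ref{Main}, both are of order
$\sqrt n$ if $\pi$ extends. We show that otherwise one of them is of order
$n^{1/p}$.

\begin{theorem}\label{Dich}
Let $\pi\colon G\to B(X)$ be a representation which does not extend, and let
$n\geq1$.
\begin{itemize}
\item[(1)] Let $X$ be a closed subspace of $L^p(M)$, $2<p<\infty$. For every
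$\eta>0$ there are a unit vector $x$ and $t_1,\ldots,t_n\in G$ such that the
vectors $\pi(t_k)x/\norm{\pi(t_k)x}$ are $(1+\eta)$-equivalent to the
canonical basis of $\ell^p_n$. Moreover $l_n(\pi)\leq\norm{\pi}\,n^{1/p}$.
\item[(2)] If $X=L^p(M)$, $1\leq p<2$, then
$u_n(\pi)\geq\norm{\pi}^{-1}n^{1/p}$.
\item[(3)] If $X$ is a $C^*$-algebra, then
$R_n(\pi)\geq\norm{\pi}^{-1}\sqrt n$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case the upper estimate in (\ref{Two}) will be automatic for $d=1$,
so that the lower one must fail by Remark \ref{Rem}. Let $0<\delta<1$.

(1) The upper estimate holds for $\norm{\ }_\gamma$ since $X$ has type 2. So
there are a unit vector $x$ and a family $\bt$ with
$\norm{\pi_\bt x}_\gamma\leq\delta$. Let $s$ be a random entry of $\bt$ and
let $\zeta=\pi(s)x$. Then
$\norm{\zeta}_{rc}=\norm{\pi_\bt x}_{rc}\leq\delta$. By
Lemma \ref{DisjP}(2), there are points $x_1,\ldots,x_n$ in the orbit of $x$
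with $D(x_1,\ldots,x_n)\leq2n^2\norm{\pi}^2\delta^\kappa$. Their norms lie
between $\norm{\pi}^{-1}$ and $\norm{\pi}$. Both assertions follow from
Lemma \ref{DisjP}(1) on letting $\delta\to0$.

(2) The representation $\check\pi$ does not extend either. Suppose first
that $p>1$. Given a unit functional $x^*$, choose a unit vector $x$ with
$\langle x,x^*\rangle=1$. Then
$$
n=\sum_k\langle\pi(t_k)x,\check\pi(t_k)x^*\rangle\leq
u_n(\pi)\,\norm{(\check\pi(t_k)x^*)_k}_R.
$$
So $n\leq u_n(\pi)\,l_n(\check\pi)$, and
$l_n(\check\pi)\leq\norm{\pi}n^{1-1/p}$ by (1).

Now let $p=1$. On $X^\odot\subset M$ we have
$\norm{\check\pi_\bt a}_{rc}\leq\norm{\pi}\norm{a}$. So there are $a\in M$
and $\bt$ with $\norm{a}=1$ and $\norm{\check\pi_\bt a}_{rc}\leq\delta$.
Choose a unit vector $x\in M_*$ with $\langle x,a\rangle\geq1-\delta$, and let
$s$ be a random entry of $\bt$. Applying (\ref{Disj2}) to the pair
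$(\norm{\pi}^{-1}\check\pi(s)a,\ \pi(s)x)$, we get
$$
u_n(\pi)\geq\frac{n}{1+\eta}
\Bigl(\frac{1-\delta}{\norm{\pi}}-K_\eta n\delta\Bigr).
$$
Let $\delta\to0$ and then $\eta\to0$.

(3) In the same way, there are a unit vector $a\in X$ and a family $\bt$ with
$\norm{\pi_\bt a}_{rc}\leq\delta$. Let $\omega$ be a unit functional with
$\omega(a)=1$ and let $s$ be a random entry of $\bt$. Apply Lemma \ref{Disj}
to $(\norm{\pi}^{-1}\pi(s)a,\ \omega\circ\pi(s^{-1}))$, and let $s_k$ be the
corresponding copies of $s$. Pointwise,
$$
\Bigl|\sum_k\omega(\pi(s_k^{-1})b_k)\Bigr|\leq
\sqrt n\,\norm{(\pi(s_k^{-1})b_k)_k}_R\leq(1+\eta)\sqrt n\,R_n(\pi).
$$
By (\ref{Disj1}), the left-hand side has expectation at least
$n(\norm{\pi}^{-1}-K_\eta n\delta)$. We conclude as in (2).
\end{proof}

A representation on $L^p(M)$ may extend without being $\gamma$-bounded, so
the next theorem needs a further argument. For $p=1$ it uses the
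noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}.
For $x\in(M_*)^d$ let
$$
\norm{x}_*=\sup\Bigl\{\Bigl|\sum_k\langle x_k,a_k\rangle\Bigr|\,:\,
a\in M^d,\ \norm{a}_{rc}\leq1\Bigr\}.
$$
The inequality states that for an absolute constant $C_0\geq1$,
\begin{equation}\label{Kh}
C_0^{-1}\norm{x}_*\leq\norm{x}_\gamma\leq C_0\norm{x}_*.
\end{equation}
The norm $\norm{\ }_{rc}$ is weak$^*$ lower semicontinuous, so it is dual to
$\norm{\ }_*$. Hence for $T\in B(M_*)$, $x\in(M_*)^d$ and $a\in M^d$,
\begin{equation}\label{Ideal}
\norm{Tx}_*\leq C_0^2\norm{T}\norm{x}_*,\qquad
\norm{T^*a}_{rc}\leq C_0^2\norm{T}\norm{a}_{rc}.
\end{equation}

\begin{theorem}\label{Gap}
Let $1\leq p<\infty$, $p\neq2$. There is a constant $c_p>0$ such that for any
representation $\pi$ of an amenable locally compact group $G$ on $L^p(M)$,
the following are equivalent.
\begin{itemize}
\item[(i)] $R_n(\pi)<c_p\norm{\pi}^{-3}\,n^{|1/p-1/2|}$ for some $n\geq1$.
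\item[(ii)] $\pi$ is $\gamma$-bounded.
\item[(iii)] $\pi$ extends to a matricially $\gamma$-bounded homomorphism on
$C^*_\lambda(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is \cite[Thm. 4.4]{LM1}, and (ii) implies
(i) since $L^p(M)$ has finite cotype. We assume that $\pi$ is not
$\gamma$-bounded, fix $n$, and bound $R_n(\pi)$ from below. Let $\delta>0$.

\smallskip\noindent
{\it First case: $p>2$.} Let $x\in X^d$, let $\xi=\sum_kg_kx_k$, and let
$\xi_j$ be independent copies of $\xi$. By type 2,
$$
\norm{\pi_\bt x}_\gamma^2=
\frac1m\,\E\Bignorm{\sum_{j=1}^m\eps_j\pi(t_j)\xi_j}^2
\leq C_p\norm{\pi}^2\norm{x}_\gamma^2.
$$
By (\ref{NB}), the lower estimate in (\ref{Two}) cannot hold uniformly in $d$.
So we can choose $d$, $x$ and $\bt$ with $\norm{x}_\gamma=1$ and
$\norm{\pi_\bt x}_\gamma\leq\delta$. Let $s$ be a random entry of $\bt$ and let
$\zeta=\pi(s)\xi$. Then $\norm{\zeta}_{rc}=\norm{\pi_\bt x}_{rc}\leq\delta$
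and $\E\norm{\zeta}\leq\norm{\pi}$. By Kahane's inequality,
$(\E\norm{\zeta}^p)^{1/p}\leq C_p'\norm{\pi}$.

Let $(s_i,\xi_i,\zeta_i)$, $1\leq i\leq n$, be independent copies of
$(s,\xi,\zeta)$. The sum $\sum_i\eps_i\xi_i$ is distributed as $\sqrt n\,\xi$,
and $\xi_i=\pi(s_i^{-1})\zeta_i$. Therefore Lemma \ref{DisjP} gives
\begin{align*}
n=\E\Bignorm{\sum_i\eps_i\xi_i}^2
&\leq R_n(\pi)^2\,\E\Bignorm{\sum_i\eps_i\zeta_i}^2\\
&\leq R_n(\pi)^2\Bigl((n\,\E\norm{\zeta}^p)^{2/p}
+2n^2\norm{\pi}^2\delta^\kappa\Bigr).
\end{align*}
Letting $\delta\to0$, we get $R_n(\pi)\geq(C_p'\norm{\pi})^{-1}n^{1/2-1/p}$.
This suffices since $\norm{\pi}\geq1$.

\smallskip\noindent
{\it Second case: $1<p<2$.} By $K$-convexity, $R_n(\pi)$ and $R_n(\check\pi)$
are equivalent, with constants depending only on $p$. In particular
$\check\pi$ is not $\gamma$-bounded, and the first case applies to it.

\smallskip\noindent
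{\it Third case: $p=1$.} Put $B=C_0^2\norm{\pi}$. By (\ref{Ideal}), for
$a\in M^d$,
$$
\norm{\check\pi_\bt a}_{rc}\leq\max_j\norm{\check\pi(t_j)a}_{rc}
\leq B\norm{a}_{rc}.
$$
Suppose that the matching lower estimate held on $X^\odot$, uniformly in $d$.
Then (\ref{NB}) would hold for $\check\pi$ and $\norm{\ }_{rc}$ on $X^\odot$.
Applying it to $\sigma_\pi(h)^*a$ and taking weak$^*$ limits, we would get it
on all of $M$, with an extra factor $B$. By duality and (\ref{Kh}), $\pi$
would be $\gamma$-bounded. Hence there are $d$, $a\in M^d$ and $\bt$ with
$\norm{a}_{rc}=1$ and $\norm{\check\pi_\bt a}_{rc}\leq\delta$.

Choose $x\in(M_*)^d$ with $\norm{x}_*\leq1$ and
$\sum_k\langle x_k,a_k\rangle\geq1/2$. Let $s$ be a random entry of $\bt$ and
put
$$
\xi=\sum_kg_kx_k,\qquad\phi=\pi(s)\xi,\qquad
Z=\sum_k\overline{g_k}\,\check\pi(s)a_k.
$$
Then $\E\,\phi(Z)\geq1/2$, $\E\norm{\phi}\leq B$ and
$\norm{Z}_{rc}\leq\delta$.

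We truncate $Z$ as Haagerup and Musat do in \cite{HM}. Let $L=6B^3$ and
$F=Zf(|Z|)$, where $f(r)=L/\max(L,r)$. Then $\norm{F}\leq L$,
$F^*F\leq Z^*Z$ and $FF^*\leq ZZ^*$, so $\norm{F}_{rc}\leq\delta$. Moreover
$$
|Z-F|^2\leq L^{-2}|Z|^4,\qquad|(Z-F)^*|^2\leq L^{-2}|Z^*|^4.
$$
Fix $s$, write $y_k=\check\pi(s)a_k$, and let $\E_g$ denote integration in the
Gaussian variables. We have
$$
\E_g|Z|^4=\Bigl(\sum_ky_k^*y_k\Bigr)^2+\sum_{k,l}y_k^*y_ly_l^*y_k\leq2B^4,
$$
and likewise for $Z^*$. By Bessel's inequality, the coefficients
$e_k=\E_g[g_k(Z-F)]$ satisfy $\norm{(e_k)_k}_{rc}\leq\sqrt2B^2/L$. Using
(\ref{Ideal}) again,
$$
|\E_g\,\phi(Z-F)|=\Bigl|\sum_k\langle\pi(s)x_k,e_k\rangle\Bigr|
\leq\frac{\sqrt2B^3}{L}\leq\frac14.
$$
Thus $|\E\,\phi(F)|\geq1/4$. Apply (\ref{Disj2}) to $(F/L,\phi)$ with $\eta=1$.
For independent copies $(s_i,\xi_i)$ of $(s,\xi)$, we obtain
$$
\frac{n}{2L}\Bigl(\frac14-K_1nB\delta\Bigr)\leq
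\E\Bignorm{\sum_{i=1}^n\eps_i\pi(s_i)\xi_i}\leq
R_n(\pi)\sqrt n\,\norm{x}_\gamma\leq C_0\sqrt n\,R_n(\pi).
$$
Letting $\delta\to0$ gives $R_n(\pi)\geq(48C_0^7\norm{\pi}^3)^{-1}\sqrt n$.
\end{proof}

\section{Examples and applications.}

Here is the answer to the question of \cite{LM1} in its original setting.
Only consecutive positive powers are involved, and power boundedness is not
assumed.

\begin{corollary}\label{Z}
Let $T$ be an invertible operator on a Banach space $X$. There is a bounded
unital homomorphism $C(\Tdb)\to B(X)$ sending $z$ to $T$ if and only if,
uniformly in $n\geq1$ and $x\in X$,
$$
\sup_{\norm{v\colon X\to\ell^1}\leq1}
\Bignorm{\Bigl(\sum_{k=1}^n|vT^kx|^2\Bigr)^{1/2}}_{\ell^1}
\approx\sqrt n\,\norm{x}.
$$
If $X$ has finite cotype, this is also equivalent to
$$
\E\Bignorm{\sum_{k=1}^n\eps_kT^kx}\approx\sqrt n\,\norm{x}.
$$
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{Main}, Remark \ref{Abelian} and the
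Khintchine--Kahane inequalities. Conversely, either condition gives a
Euclidean structure with
$a\sqrt n\norm{x}\leq\norm{(T^kx)_{k=1}^n}_N\leq b\sqrt n\norm{x}$. Let $f$ be
a trigonometric polynomial of degree at most $m\geq1$. The family
$(T^kf(T)x)_{k=1}^n$ is the image of $(T^kx)_{k=1-m}^{n+m}$ under a Toeplitz
matrix of norm at most $\norm{f}_\infty$. Hence
$$
a\sqrt n\,\norm{f(T)x}\leq\norm{f}_\infty
\Bigl(b\sqrt{n+m}\,\norm{x}+\sum_{k=1-m}^0\norm{T^kx}\Bigr).
$$
Letting $n\to\infty$, we get $\norm{f(T)}\leq(b/a)\norm{f}_\infty$.
\end{proof}

\begin{remark}
(1) The estimate (\ref{SF}) is strictly weaker than $\gamma$-boundedness. The
operators on $S^p$, $1\leq p\neq2<\infty$, given by \cite[Prop. 6.6]{LM1}
satisfy it by Theorem \ref{Main}, and their powers are not $\gamma$-bounded.

(2) Both halves of (\ref{SF}) are needed. The shift on $\ell^p(\Zdb)$
satisfies the upper one if $2<p<\infty$ and the lower one if $p<2$. It does not
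extend in either case \cite[Cor. 6.2]{LM1}. The same example shows that the
order of growth in Theorem \ref{Gap}(i) is optimal.

(3) Without finite cotype, (\ref{SF}) is not necessary. Multiplication by $z$
on $C(\Tdb)$ has a continuous functional calculus, whereas
$\norm{\sum_{k\leq n}\pm z^{2^k}}_\infty\geq cn$ by Sidon's theorem.

(4) For $p<2$, Theorems \ref{Dich} and \ref{Gap} do not pass to subspaces. If
$p<r<2$, then $\ell^r(\Zdb)$ embeds in $L^p(0,1)$, and the shift has
$u_n=O(n^{1/r})$ and $R_n=O(n^{1/r-1/2})$.

(5) Amenability is necessary in Theorems \ref{Main} and \ref{Gap}, since the
trivial representation extends to $C^*_\lambda(G)$ only if $G$ is amenable.
\end{remark}

The proof of Theorem \ref{Main} shows that the lower half of (\ref{SF}) is
necessary on every Banach space. One could therefore hope to avoid the norm
$\norm{\ }_\tau$ by requiring that half for both $\pi$ and $\check\pi$. Another
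natural candidate for a sufficient condition is the weak $R$-boundedness of
Kalton and Weis \cite{KW},
$$
\sum_k|\langle\pi(t_k)x_k,x_k^*\rangle|\leq
C\norm{(x_k)_k}_R\norm{(x_k^*)_k}_R.
$$
All these conditions are automatic if $X$ and $X^*$ have cotype 2. The next
proposition shows that even together they do not imply extension.

\begin{proposition}
There are a Banach space $X$, with $X$ and $X^*$ of cotype $2$, and a
surjective isometry $T$ of $X$ such that the representation $k\mapsto T^k$ of
$\Zdb$ does not extend.
\end{proposition}

\begin{proof}
Pisier \cite{P2} proved that every space of cotype 2 embeds isometrically in a
space $P$ such that $P$ and $P^*$ have cotype 2. Take such a $P$ containing
$\ell^1$, with canonical basis $(e_i)$. By duality, the dual of a normed space
$E$ has cotype 2 if and only if the following holds for some $C$: for any
$x_1,\ldots,x_n\in E$ there is $F\colon\{-1,1\}^n\to E$ with
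\begin{equation}\label{Lift}
\E(\eps_kF)=x_k\quad(1\leq k\leq n),\qquad
\E\norm{F}^2\leq C^2\sum_k\norm{x_k}^2.
\end{equation}

We use an iterated ultrapower, a standard way of producing automorphisms in
model theory. Let $\mathcal U$ be a free ultrafilter on $\Ndb$. Consider the
bounded functions $f\colon\Ndb^{\Zdb}\to P$ which depend on finitely many
coordinates, say on $i_{-m},\ldots,i_m$, with the seminorm
$$
\norm{f}=\lim_{i_{-m}\to\mathcal U}\cdots\lim_{i_m\to\mathcal U}\norm{f(i)}_P.
$$
This does not depend on $m$. Let $E$ be the associated normed space and let $X$
be its completion. Applying the cotype inequality and (\ref{Lift}) in $P$ for
each value of the relevant coordinates, we see that both hold in $E$. So $X$
and $X^*=E^*$ have cotype 2. The shift of coordinates induces a surjective
isometry $T$ of $X$. For $f(i)=e_{i_0}$ we have
$\norm{\sum_kc_kT^kf}=\sum_k|c_k|$, and this is not dominated by a constant
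multiple of $\sup_{|z|=1}|\sum_kc_kz^k|$.
\end{proof}

We leave two questions open. The first is whether the approximation property
can be omitted from Theorem \ref{Main}(iii). The second concerns the case when
$X$ is a $C^*$-algebra. There the condition $R_n(\pi)=o(\sqrt n)$ implies that
$\pi$ extends, by Theorem \ref{Dich}(3), but we do not know whether it implies
that $\pi$ is $\gamma$-bounded.

\end{document}
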